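\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Optimal membranes in a convex box. Convexity theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def \R {\mathbb{R}}
\def \div {\mathrm{div}}
\def \dist {\mathrm{dist}}
\def \E {\mathcal{E}}
\def \suchthat {\ \big | \ }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
We study Henrot's question of whether a set of prescribed area that
minimizes the first Dirichlet eigenvalue inside a convex box is
convex. The answer is proven to be affirmative, for every value of
the area, in every planar convex box with an axis of symmetry. In an
arbitrary planar convex box we prove that every simply connected
optimal set is convex, and we exclude holes under geometric
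conditions that require no symmetry. No smoothness of the box is
assumed.
\end{abstract}

\tableofcontents

\section{Introduction}

Optimization problems with a volume constraint now have a rich
existence and regularity theory. Much less is known about what their
solutions look like. When no rearrangement identifies the optimal
configuration, even its most plausible geometric features tend to be
hard to prove, and convexity is a typical example.

The question behind this work is easily stated: a membrane of given
area has to fit inside a given box; which shape has the lowest
fundamental tone? In mathematical terms, let $D\subset\R^2$ be a
bounded open set (the box), let $0<m<|D|$ (the amount of material),
and let $\lambda_1$ denote the first Dirichlet eigenvalue of the
Laplacian. The optimal design problem is
\begin{equation}\label{P}
 \textrm{Min } \left\{ \lambda_1(\Omega) \suchthat
 \Omega\subset D \textrm{ open and } |\Omega|= m \right\}.
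\end{equation}
If a disk of area $m$ fits in $D$, it solves (\ref{P}) by the
Faber--Krahn inequality. Otherwise an optimal set is pressed against
the box, and the remaining part of its boundary is free. Henrot
\cite[Section 3.4]{H} lists the following open problem: {\it if $D$
is convex, is every optimal set convex?}

Existence for (\ref{P}) among quasi-open sets follows from the
theorem of Buttazzo and Dal Maso, \cite{BD}. Brian\c con, Hayouni and
Pierre, \cite{BHP}, proved that the optimal eigenfunction is locally
Lipschitz, and Brian\c con and Lamboley, \cite{BL}, showed that the
free boundary is analytic. Regularity up to the wall of a smooth box
is due to Russ, Trey and Velichkov, \cite{RTV}. As for the shape,
Henrot and Oudet, \cite{HO}, observed that the free boundary contains
no circular arc unless the optimal set is a disk, so one should not
expect explicit solutions. To our knowledge, convexity has been open
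even when $D$ is a square or an ellipse.

The corresponding planar question for the perimeter was answered by
Stredulinsky and Ziemer, \cite{SZ}; there the free arcs are circular.
For Bernoulli problems with a prescribed gradient, convex solutions
are produced by sub- and supersolution methods, see \cite{HS}. Those
methods do not preserve the area, which is the main obstacle in
(\ref{P}). Moreover, Hamel, Nadirashvili and Sire, \cite{HNS}, showed
that minimizers of semilinear energies under an integral constraint
can have non-convex level sets in a convex planar domain with two
axes of symmetry.

In this paper we prove that {\it in any bounded convex planar box,
every simply connected optimal set is convex} (Theorem \ref{main}).
We deduce that {\it if the box has an axis of symmetry, then every
optimal set is convex, whatever the value of $m$} (Theorem
\ref{final}). This covers rectangles, ellipses, stadiums, regular
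polygons and isosceles triangles. The same theorem covers
non-symmetric boxes under quantitative conditions. We do not settle
Henrot's problem in full: for a general non-symmetric box we are
unable to rule out an optimal set with holes, which is now the only
way convexity could fail in the plane, and our argument does not
extend to higher dimensions.

Our starting point is the penalty method of Aguilera, Alt and
Caffarelli, \cite{AAC}, as developed by Teixeira, \cite{T}: area can
be traded at a single regular point of the free boundary, and this
turns the constraint into a finite penalty. The method was brought to
problem (\ref{P}) in \cite{BHP,BL,RTV}, for regularity purposes. We
keep track of the exact exchange rate and use it to obtain geometric
information. The new ingredient is a proof that a dent in the
boundary is unstable under sliding parallel to the segment that
closes it. The second variation of this motion is a non-local
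quantity. We determine its sign from the maximum principle for a
stream function, whose boundary values are controlled because a
convex wall can only push inwards.

The paper is arranged as follows. Section \ref{S2} recalls the known
regularity theory and sets up the penalty method. Section \ref{S3}
derives the variational inequalities and growth estimates we need. In
section \ref{S4} we show, by reflections, that optimal sets are
Lipschitz domains. The sliding argument occupies section \ref{S5},
and holes are treated in section \ref{S6}.

\section{Mathematical set-up}\label{S2}

From now on $D\subset\R^2$ is bounded, open and convex, and
$0<m<|D|$. Functions in $H^1_0(D)$ are extended by zero, and we write
$V(v):=|\{v\neq0\}|$. The functional form of (\ref{P}) is
\begin{equation}\label{Pf}
 \lambda:=\min\left\{\int|\nabla v|^2dx \suchthat v\in H^1_0(D),\
 \int v^2dx=1,\ V(v)\le m\right\}.
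\end{equation}
A nonnegative minimizer exists by the direct method. We rely on the
following result.

\begin{theorem}[\cite{BHP}, \cite{BL}]\label{known}
Let $u\ge0$ be a minimizer of (\ref{Pf}). Then $u$ is locally
Lipschitz in $D$, the open set $\Omega:=\{u>0\}$ has area $m$, and
$\Delta u+\lambda u=0$ in $\Omega$. The free boundary
$\Gamma:=\partial\Omega\cap D$ is locally an analytic curve with
$\Omega$ on one side, and $|\nabla u|=c$ on $\Gamma$ for a constant
$c>0$.
\end{theorem}

We call $\Omega$ an {\it optimal configuration}, and keep the notation
$u,\Omega,\Gamma,c$ throughout. The restriction of $u$ to a component
of $\Omega$ is, after normalization, again a minimizer. That component
therefore has area $m$, so $\Omega$ is connected. By the same
argument, an open set solving (\ref{P}) is connected and is contained
in an optimal configuration with the same first eigenvalue; the two
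differ by a set of zero capacity. Convexity statements are understood
modulo such sets.

As is standard for a nonnegative eigenfunction extended by zero, $u$
is bounded and
\begin{equation}\label{mu}
 \mu:=\Delta u+\lambda u
\end{equation}
is a nonnegative measure in $\R^2$ supported on $\partial\Omega$. On
$\Gamma$ it equals $c\,ds$. Comparison with a quadratic function of
the distance to a supporting line of $D$ gives
$u\le C\,\dist(\cdot,\partial D)$. In particular $u$ is continuous in
$\R^2$.

On $\Gamma$, $\tau$ denotes the unit tangent that leaves $\Omega$ on
its left, $\nu=(\tau_2,-\tau_1)$ is the outward normal, and $\kappa$
is the curvature, positive for a disk. The function $u|_\Omega$ is
smooth up to $\Gamma$, and $\nabla u=-c\nu$ there. Differentiating
$|\nabla u|^2=c^2$ along $\Gamma$ and using $\Delta u=0$ on $\Gamma$,
we find
\begin{equation}\label{robin}
 \partial_\nu(\partial_iu)+\kappa\,\partial_iu=0
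 \quad\textrm{on }\Gamma,\qquad i=1,2.
\end{equation}

\subsection{The penalty method}

Let us define
$$
 J(v):=\int\left(|\nabla v|^2-\lambda v^2\right)dx,\qquad
 \E(v):=J(v)+c^2\big(V(v)-m\big).
$$
Thus $\E(u)=0$, and $J(v)\ge0$ for all $v\in H_0^1(D)$ with
$V(v)\le m$. We also introduce the quadratic form
$$
 Q(\phi):=\int_\Omega\left(|\nabla\phi|^2-\lambda\phi^2\right)dx
 +\int_\Gamma\kappa\,\phi^2ds .
$$
Given $\phi\in C_c^\infty(D)$, extend $u|_\Omega$ smoothly across
$\Gamma$ to a function $\bar u$. For small $|t|$, let $\Omega_t$ be
obtained from $\Omega$ by moving $\Gamma$ to the nearby zero curve of
$\bar u+t\phi$, and put
$u^t:=(\bar u+t\phi)\chi_{\Omega_t}\in H^1_0(D)$.

\begin{lemma}\label{expansion}
As $t\to0$,
$$
 V(u^t)=m+\frac tc\int_\Gamma\phi\,ds+O(t^2)
 \quad\textrm{and}\quad \E(u^t)=t^2Q(\phi)+O(|t|^3).
$$
\end{lemma}
\begin{proof}
Write $U=\bar u+t\phi$ and use the coordinates $x+\ell\nu(x)$,
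$x\in\Gamma$, whose area element is $(1+\kappa\ell)\,d\ell\,ds$. The
zero curve of $U$ is $\ell=\delta(x)=t\phi(x)/c+O(t^2)$, which gives
the first formula. Between $\Gamma$ and this curve,
$$
 |\nabla U|^2-\lambda U^2+c^2
 =|\nabla U+c\nu|^2-\lambda U^2-2c\,\partial_\ell U
 =-2c\,\partial_\ell U+O(t^2).
$$
Moreover,
$$
 -2c\int_0^\delta(1+\kappa\ell)\,\partial_\ell U\,d\ell
 =2ct\phi+2c\kappa\int_0^\delta U\,d\ell
 =2ct\phi+t^2\kappa\phi^2+O(|t|^3).
$$
We integrate this over $\Gamma$ and add
$$
 \int_\Omega\left(|\nabla U|^2-\lambda U^2\right)dx
 =-2ct\int_\Gamma\phi\,ds
 +t^2\int_\Omega\left(|\nabla\phi|^2-\lambda\phi^2\right)dx
$$
to obtain the second formula.
\end{proof}

The area constraint can now be replaced by a penalty.

\begin{proposition}\label{penalty}
Let $B$ be a disk centered on $\Gamma$ with $\overline B\subset D$.
There are $\delta_0,C_0>0$ such that
$$
 \E(v)+C_0\big(V(v)-m\big)^2\ge0
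$$
for every $v\in H_0^1(D)$ with $v=u$ in $B$ and $|V(v)-m|\le\delta_0$.
\end{proposition}
\begin{proof}
Fix $\phi\in C_c^\infty(B)$ with $\int_\Gamma\phi\,ds=1$. If
$\delta_0$ is small, there is a $t$ with $|t|\le C|V(v)-m|$ such that
$V(u^t)-m=m-V(v)$. The function $\tilde v$ that equals $u^t$ in $B$
and $v$ elsewhere has $V(\tilde v)=m$. Hence
$0\le J(\tilde v)=\E(v)+\E(u^t)\le\E(v)+Ct^2$.
\end{proof}

\section{Basic variational and analytic properties}\label{S3}

We first record the first and second order consequences of
Proposition \ref{penalty}. Consider the stress tensor
$$
 T:=2\nabla u\otimes\nabla u
 -\left(|\nabla u|^2-\lambda u^2+c^2\chi_\Omega\right)I .
$$
It is divergence free in $\Omega$, it vanishes outside
$\overline\Omega$, and $T\nu=0$ on $\Gamma$. Therefore $\div\,T=0$ in
$D$, in the sense of distributions.

\begin{lemma}\label{first}
Let $X$ be a Lipschitz vector field such that $\Phi_t(x):=x+tX(x)$
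maps $D$ into itself for small $t>0$. Then $\int_DT:DX\,dx\le0$. In
particular,
\begin{equation}\label{cbound}
 c\le\sqrt\lambda\,\|u\|_\infty .
\end{equation}
\end{lemma}
\begin{proof}
Take $B$ as in Proposition \ref{penalty} and $\zeta\in C_c^\infty(D)$
with $0\le\zeta\le1$ and $\zeta=1$ in $B$. Replacing $X$ by
$(1-\zeta)X$ preserves the hypothesis, since $D$ is convex, and the
integral, since $\div\,T=0$. So we may assume $X=0$ in $B$. For
$v=u\circ\Phi_t^{-1}$, a change of variables gives
$$
 V(v)=m+O(t),\qquad \E(v)=-t\int_DT:DX\,dx+O(t^2),
$$
and Proposition \ref{penalty} yields the inequality. The choice
$X=x_0-x$, with $x_0\in D$, gives
$c^2m\le\lambda\int u^2dx\le\lambda m\|u\|_\infty^2$.
\end{proof}

Next comes a stability inequality of the type used in \cite{CJK}.

\begin{lemma}\label{second}
Assume $\Gamma$ is not compact. If
$\phi\in C_c^\infty(D)|_\Omega+H_0^1(\Omega)$ and
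$\int_\Gamma\phi\,ds=0$, then $Q(\phi)\ge0$.
\end{lemma}
\begin{proof}
By density we may take $\phi\in C_c^\infty(D)$. Choose the disk $B$
away from the support of $\phi$. Since $V(u^t)-m=O(t^2)$, Proposition
\ref{penalty} and Lemma \ref{expansion} give
$t^2Q(\phi)\ge-C|t|^3$.
\end{proof}

We turn to estimates that hold up to the wall. The first is a
gradient bound of Payne--Stakgold type, \cite{PS}. We prove it by
doubling the variables, as in \cite{AX}.

\begin{proposition}\label{lip}
The function $\arcsin(u/\|u\|_\infty)$ is $\sqrt\lambda$-Lipschitz in
$\R^2$. In particular $|\nabla u|\le\sqrt\lambda\,\|u\|_\infty$.
\end{proposition}
\begin{proof}
Fix $M>\|u\|_\infty$ and $L>\sqrt\lambda$. The function
$\Theta=\arcsin(u/M)$ satisfies
\begin{equation}\label{theta}
 \Delta\Theta=\left(|\nabla\Theta|^2-\lambda\right)\tan\Theta
 \quad\textrm{in }\Omega .
\end{equation}
It suffices to show that $\Theta$ is $L$-Lipschitz. If it is not,
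$\Theta(x)-\Theta(y)-L|x-y|$ attains a positive maximum over
$\R^2\times\R^2$. At a maximum point, $x\in\Omega$, $x\neq y$ and
$|\nabla\Theta(x)|=L$.

If $y\in\Omega$, then also $|\nabla\Theta(y)|=L$, and translating both
points together gives $\Delta\Theta(x)\le\Delta\Theta(y)$. This
contradicts (\ref{theta}), because $\Theta(x)>\Theta(y)$. So $y$ is a
point of $\R^2\setminus\Omega$ closest to $x$, and
$y\in\partial\Omega$.

If $y\in\Gamma$, maximality gives $\Theta(y')\ge L|y'-y|$ for $y'$ on
the segment $[y,x]$. But $|\nabla\Theta(y)|=c/M<L$ by (\ref{cbound}).

Finally, if $y\in\partial D$, the line through $y$ orthogonal to
$x-y$ supports $D$, so $\Theta$ vanishes on it. With $d$ the distance
to this line, $\Theta-Ld$ has a maximum at $x$. Thus
$\Delta\Theta(x)\le0$, which again contradicts (\ref{theta}).
\end{proof}

The penalty also yields nondegeneracy, in the sense of Alt and
Caffarelli, \cite{AC}, at points of the wall.

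\begin{proposition}\label{nondeg}
There are $\varepsilon_0,R_0>0$ such that
$\int_{B_R(z)}u^2dx\ge\varepsilon_0R^4$ for all
$z\in\overline\Omega\cap\partial D$ and $0<R\le R_0$.
\end{proposition}
\begin{proof}
With the notation of Proposition \ref{penalty}, choose
$R_0<\dist(B,\partial D)$ so that
$\pi R_0^2\le\min\{\delta_0,c^2/(2C_0)\}$. Write $B_r=B_r(z)$ and
$N(r)=\int_{B_r}u^2dx$, and let $r<r'\le R$. For any Lipschitz
function $\zeta$, the equation for $u$ gives
$J(\zeta u)=\int u^2|\nabla\zeta|^2dx$. Take $\zeta$ radial, equal to
$0$ in $B_r$, equal to $1$ outside $B_{r'}$, and affine in $|x-z|$ in
between. Proposition \ref{penalty}, applied to $\zeta u$, gives
$$
 \tfrac12c^2\,|\Omega\cap B_r|\le(r'-r)^{-2}N(r').
$$
The Faber--Krahn inequality, applied to $(1-\zeta)u$, gives
$$
 N(r)\le C\,|\Omega\cap B_{r'}|\left(\lambda+(r'-r)^{-2}\right)N(r').
$$
Using an intermediate radius, we obtain
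$N(r)\le C(r'-r)^{-4}N(r')^2$. Hence the numbers
$y_k=R^{-4}N\big((1+2^{-k})R/2\big)$ satisfy
$y_{k+1}\le C16^ky_k^2$. If $y_0$ is below a constant
$\varepsilon_0$, then $y_k\to0$ and $u=0$ in $B_{R/2}$. This is
impossible, as $z\in\overline\Omega$.
\end{proof}

\section{Reflections and geometric properties of the boundary}
\label{S4}

For a unit vector $e$ and $t\in\R$, let $H_t=\{x\cdot e>t\}$ and let
$\sigma_t$ be the reflection across $\partial H_t$. Following Brasco,
Magnanini and Salani, \cite{BMS}, we consider the folding function
$$
 s_D(e):=\sup\left\{y\cdot e\suchthat y\textrm{ is the midpoint of }
 D\cap(x+\R e)\textrm{ for some }x\in D\right\}.
$$
For $t\ge s_D(e)$ we have $\sigma_t(D\cap H_t)\subset D$. The next
lemma uses polarization, see \cite{BS}; related reflection arguments
for $\lambda_1$ appear in \cite{HKK}.

\begin{lemma}\label{fold}
For each $e$ there is a $t_0\ge s_D(e)$ such that
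\begin{equation}\label{foldineq}
 u\le u\circ\sigma_t\quad\textrm{in }H_t
\end{equation}
for all $t\ge t_0$, and either $t_0=s_D(e)$ or
$u=u\circ\sigma_{t_0}$. In particular, $u$ is nonincreasing in the
direction $e$ in $H_{t_0}$.
\end{lemma}
\begin{proof}
Fix $t\ge s_D(e)$. Let $\tilde u$ equal $\min\{u,u\circ\sigma_t\}$ in
$H_t$ and $\max\{u,u\circ\sigma_t\}$ elsewhere. This function belongs
to $H_0^1(D)$, is equimeasurable with $u$, and has the same Dirichlet
integral. So it is a minimizer of (\ref{Pf}), and it is analytic where
it is positive.

Suppose (\ref{foldineq}) fails. Then $\tilde u=u\circ\sigma_t$ on a
nonempty open subset of $\sigma_t(\Omega)$. By continuity and
analyticity, the set of points near which these two functions agree is
relatively closed in the connected set $\sigma_t(\Omega)$. They thus
agree in $\sigma_t(\Omega)$ and, having the same $L^2$ norm,
everywhere. This means that $u\ge u\circ\sigma_t$ in $H_t$.

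Inequality (\ref{foldineq}) is trivial for large $t$. Let
$t_0\ge s_D(e)$ be the least number such that it holds for all
$t\ge t_0$. If $t_0>s_D(e)$, the reverse inequality holds along a
sequence $t\nearrow t_0$, and so $u=u\circ\sigma_{t_0}$.
\end{proof}

\begin{lemma}\label{caps}
Assume $\partial D$ is $C^1$, and let $n$ be its outward normal at a
point $z$. There is a $\delta>0$ such that $s_D(e)\le z\cdot e-\delta$
whenever $|e-n|<\delta$.
\end{lemma}
\begin{proof}
Otherwise there are $e_k\to n$ and chords $(q_k,p_k)$ of $D$, with
$p_k-q_k$ a positive multiple of $e_k$, such that
$\liminf\frac12(p_k+q_k)\cdot e_k\ge z\cdot n$. Every limit point of
$q_k$ then lies on the supporting line at $z$, so the outward normals
$n_k$ at $q_k$ converge to $n$. This contradicts $n_k\cdot e_k<0$.
\end{proof}

Let $\mathcal C$ be the convex hull of $\Omega$. If $\Omega$ is not
convex, then $\Gamma\cap\mathcal C\neq\emptyset$, and so
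$m<|\mathcal C|$. In that case $\Omega$ is also an optimal
configuration for the box $\mathcal C$, with the same $u$, $\lambda$
and $c$. We may therefore assume $D=\mathcal C$ when studying a
non-convex $\Omega$.

\begin{theorem}\label{geometry}
An optimal configuration is a Lipschitz domain, and its convex hull
has $C^1$ boundary.
\end{theorem}
\begin{proof}
Suppose $\mathcal C$ has a corner $z$. It is an extreme point, so
$z\in\partial\Omega$, and $z\in\partial D$ because $\Gamma$ is smooth.
In polar coordinates at $z$, $\Omega\subset\{|\theta|<\theta_0\}$ with
$\theta_0<\pi/2$. Choose $1<\alpha<\beta<2$ with
$\beta\theta_0<\pi/2$. In $\Omega$ the function
$w=r^\alpha\cos(\beta\theta)$ is positive, and
$-\Delta w=(\beta^2-\alpha^2)r^{\alpha-2}\cos(\beta\theta)$ is bounded
below by a positive constant. By the maximum principle
$u\le Cr^\alpha$, which contradicts Proposition \ref{nondeg}. Thus
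$\partial\mathcal C$ is $C^1$.

For the first assertion we may assume that $\Omega$ is not convex and
that $D=\mathcal C$. Then $t_0=s_D(e)$ in both alternatives of Lemma
\ref{fold}, since a symmetry of $u$ is a symmetry of $\mathcal C$. Let
$z\in\partial\Omega\cap\partial D$. By Lemmas \ref{fold} and
\ref{caps}, $u$ is nonincreasing near $z$ in an open cone of
directions. Hence, near $z$, the set $\{u>0\}$ is the subgraph of a
Lipschitz function. The rest of $\partial\Omega$ is analytic.
\end{proof}

\section{Convexity of simply connected optimal configurations}
\label{S5}

In this section we assume, for the sake of contradiction, that
$\Omega$ is simply connected and not convex, and we take
$D=\mathcal C$. By Theorem \ref{geometry}, $\partial\Omega$ is a
Lipschitz Jordan curve. It contains the extreme points of
$\overline D$, so each component of $\Gamma$ is an open arc with two
distinct endpoints on $\partial D$.

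Fix one such arc $\gamma$, with endpoints $z_1,z_2$. It divides $D$
into two Jordan domains, one of which contains $\Omega$. The open arc
of $\partial D$ that borders the other one misses $\overline\Omega$.
It therefore contains no extreme point, and is the segment
$(z_1,z_2)$. We choose coordinates so that
$$
 D\subset\{x_2<0\}\quad\textrm{and}\quad z_1,z_2\in\{x_2=0\}.
$$
Along $\Gamma$ we have $\partial_1u\,ds=-c\,dx_2$. Consequently
\begin{equation}\label{meanzero}
 \int_\gamma\partial_1u\,ds=0 .
\end{equation}

Let us explain the strategy. Identity (\ref{meanzero}) says that
sliding $\gamma$ horizontally, with the rest of $\partial\Omega$ held
fixed, preserves the area to first order. We shall see that the second
variation of this motion is $c^2\int_\gamma x_2\,d\eta$, for a
function $\eta$ that increases along $\gamma$. It is therefore
negative. The monotonicity of $\eta$ comes from a stream function, a
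classical planar tool (see for instance \cite{AM}).

We write $\nabla^\perp S=(\partial_2S,-\partial_1S)$. Let $\phi$ be a
bounded solution of $\Delta\phi+\lambda\phi=0$ in $\Omega$. The field
$u\nabla\phi-\phi\nabla u$ is divergence free. If
$d=\dist(x,\partial\Omega)$, Proposition \ref{lip} and interior
gradient estimates give
\begin{equation}\label{jbound}
 |u\nabla\phi-\phi\nabla u|(x)\le C\sup_{B_{d/2}(x)}|\phi| .
\end{equation}
As $\Omega$ is simply connected and Lipschitz, there is a Lipschitz
function $S[\phi]$ on $\overline\Omega$, unique up to a constant, with
\begin{equation}\label{stream}
 \nabla^\perp S[\phi]=u\nabla\phi-\phi\nabla u=u^2\nabla(\phi/u).
\end{equation}

\begin{lemma}\label{streamlemma}
The stream function has the following properties.
\begin{enumerate}
\item[(i)] $S[\phi]$ attains its minimum on $\partial\Omega$.
\item[(ii)] If $\phi$ is smooth up to an arc of $\Gamma$, then
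$dS[\phi]=c\,\phi\,ds$ along it.
\item[(iii)] If $\phi$ vanishes continuously on an open arc of
$\partial\Omega$, then $S[\phi]$ is constant on it.
\end{enumerate}
\end{lemma}
\begin{proof}
By (\ref{stream}), $\div(u^{-2}\nabla S[\phi])=0$ in $\Omega$, and (i)
follows from the strong maximum principle. Statement (ii) follows from
$\partial_\tau S=\nabla^\perp S\cdot\nu$ and $\partial_\nu u=-c$. In
(iii), estimate (\ref{jbound}) shows that $\nabla S[\phi]$ tends to
zero at the arc, locally uniformly. It remains to write the arc
locally as a Lipschitz graph and integrate along inward translates of
that graph.
\end{proof}

The convexity of the box enters through the next lemma. Its conclusion
does not depend on the number or the shape of the other free arcs.

\begin{lemma}\label{force}
With a suitable choice of the additive constant,
$$
 S[\partial_1u]\ge-c^2x_2\ \textrm{ on }\partial\Omega,
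 \quad\textrm{with equality on }\gamma .
$$
\end{lemma}
\begin{proof}
The field $Te_1$ is bounded and divergence free in $D$. Hence
$Te_1=\nabla^\perp b$ for a Lipschitz function $b$ on $\overline D$.
In $\Omega$,
$$
 Te_1=\left((\partial_1u)^2-(\partial_2u)^2+\lambda u^2-c^2,\
 2\,\partial_1u\,\partial_2u\right),
$$
and the equation for $u$ gives
$$
 u\nabla\partial_1u-\partial_1u\nabla u+Te_1
 +\nabla^\perp\left(u\,\partial_2u+c^2x_2\right)=0 .
$$
We may thus take $S[\partial_1u]=-b-u\,\partial_2u-c^2x_2$. The middle
term tends to zero at $\partial\Omega$. So we have to show that, after
adding a constant, $b\le0$ on $\partial\Omega$ and $b=0$ on $\gamma$.

Let $z_0$ be a lowest point of $\partial D$, and let $\Sigma$ be the
open counterclockwise arc of $\partial D$ from $z_0$ to $z_1$. It
contains the right endpoint of every horizontal chord of $D$, and no
left endpoint. Let $\psi$ be a Lipschitz function on $\R^2$ with
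$\psi\le0$ on $\Sigma$ and $\psi\ge0$ on $\partial D\setminus\Sigma$.
For small $t>0$, the map $x\mapsto x+t\psi(x)e_1$ is increasing on
each horizontal line and maps each horizontal chord into itself. By
Lemma \ref{first},
$$
 \int_{\partial D}\psi\,db=\int_D\nabla^\perp b\cdot\nabla\psi\,dx\le0 .
$$
It follows that, in the counterclockwise sense, $b$ is nondecreasing
from $z_0$ to $z_1$ and nonincreasing from $z_1$ to $z_0$. Normalizing
$b(z_1)=0$, we have $b\le0$ on $\partial D$. Finally, $T\nu=0$ on
$\Gamma$, so $b$ is constant on each component of $\Gamma$. Each
component ends on $\partial D$, and $\gamma$ ends at $z_1$.
\end{proof}

We now split $\partial_1u$ into the part generated by $\gamma$ and the
part generated by the rest of the boundary.

\begin{lemma}\label{split}
There is a bounded solution $\phi$ of $\Delta\phi+\lambda\phi=0$ in
$\Omega$, continuous in $\overline\Omega\setminus\{z_1,z_2\}$ and
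smooth up to $\gamma$, such that
$$
 \phi=\partial_1u\ \textrm{ on }\gamma,\qquad
 \phi=0\ \textrm{ on }\partial\Omega\setminus\overline\gamma .
$$
\end{lemma}
\begin{proof}
Let $h_f$ denote the harmonic extension to $\Omega$ of a boundary
datum $f$. If $f\in C_c^\infty(\R^2)$, then $f-h_f\in H^1_0(\Omega)$,
and the measure (\ref{mu}) satisfies
$$
 \int f\,d\mu=\lambda\int_\Omega uf\,dx
 -\int_\Omega\nabla u\cdot\nabla(f-h_f)\,dx
 =\lambda\int_\Omega u\,h_f\,dx .
$$
Both ends are integrals of $f$ against finite measures on
$\partial\Omega$, so the identity extends to bounded Borel data. For
$f=\chi_\gamma\,\partial_1u$, it gives $\int_\Omega uh_f\,dx=0$, by
(\ref{meanzero}). As $\lambda$ is a simple eigenvalue of $\Omega$, the
Fredholm alternative provides $v\in H_0^1(\Omega)$ with
$\Delta v+\lambda v=-\lambda h_f$. Since $\Delta v\in L^2(\Omega)$ and
$\Omega$ is a planar Lipschitz domain, $v$ is continuous in
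$\overline\Omega$ and vanishes on $\partial\Omega$. Take $\phi=h_f+v$.
Smoothness up to $\gamma$ is standard boundary regularity.
\end{proof}

With $\phi$ as in Lemma \ref{split}, put
$$
 \omega:=\partial_1u-\phi\quad\textrm{and}\quad\eta:=\omega/u .
$$
Both $\omega$ and $u$ vanish on $\gamma$, and $\nabla u\ne0$ there. So
$\eta$ is smooth up to $\gamma$, and $\partial_\nu\omega=-c\eta$. From
(\ref{robin}) we obtain
\begin{equation}\label{defect}
 \partial_\nu\phi+\kappa\phi=c\,\eta\quad\textrm{on }\gamma .
\end{equation}
The following is the central step of the proof.

\begin{proposition}\label{monotone}
On $\gamma$ we have $\partial_\tau\eta\ge0$ and
$\partial_\tau\eta\not\equiv0$.
\end{proposition}
\begin{proof}
By Lemma \ref{streamlemma} (ii) and (iii), we can normalize $S[\phi]$
so that it equals $-c^2x_2$ on $\gamma$ and $0$ on
$\partial\Omega\setminus\gamma$. By Lemma \ref{force}, the stream
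function $S:=S[\partial_1u]-S[\phi]$ of $\omega$ satisfies
\begin{equation}\label{Sbdry}
 S=0\ \textrm{ on }\gamma,\qquad
 S\ge-c^2x_2\ge0\ \textrm{ on }\partial\Omega\setminus\gamma .
\end{equation}
Lemma \ref{streamlemma} (i) gives $S\ge0$ in $\Omega$. Fix
$x\in\gamma$, with tangent $\tau$ and normal $\nu$. Since
$-\nabla S\cdot\nu=\nabla^\perp S\cdot\tau=u^2\nabla\eta\cdot\tau$,
$$
 0\le S(x-t\nu)=\int_0^t\left(u^2\nabla\eta\cdot\tau\right)
 (x-\ell\nu)\,d\ell
 =\frac{c^2t^3}{3}\,\partial_\tau\eta(x)+o(t^3).
$$
This proves the first assertion. If $\eta$ were equal to a constant
$k$ on $\gamma$, then $\omega-ku$ would have zero Cauchy data there
and would vanish in $\Omega$, by unique continuation. Then $S\equiv0$,
which contradicts (\ref{Sbdry}) at a lowest point of $\partial\Omega$.
\end{proof}

To use $\phi$ as a test function we must cut it off near $z_1$ and
$z_2$. The next lemma controls the error.

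\begin{lemma}\label{ends}
Let $z\in\{z_1,z_2\}$. Then $|x_2|=o(|x-z|)$ as $x\to z$ along
$\gamma$. Moreover, for all small $r$,
\begin{equation}\label{etaL1}
 \int_{\gamma\cap\{r\le|x-z|\le2r\}}|\eta|\,ds\le C,
\end{equation}
with $C$ independent of $r$.
\end{lemma}
\begin{proof}
Assume $z=0$. For $\varepsilon>0$, the function
$h_\varepsilon(x)=(\varepsilon-x_2)/|x-\varepsilon e_2|^2$ is positive
and harmonic near $\overline\Omega$, and is at most
$|x-\varepsilon e_2|^{-1}$. Hence
$$
 c\int_\gamma h_\varepsilon\,ds\le\int h_\varepsilon\,d\mu
 =\lambda\int u\,h_\varepsilon\,dx\le C .
$$
By Fatou's Lemma, $\int_\gamma|x_2|\,|x|^{-2}ds<\infty$. If
$y\in\gamma$ and $|y_2|\ge\delta|y|$, then
$\gamma\cap B_{\delta|y|/2}(y)$ has length at least $\delta|y|/2$, and
contributes at least $\delta^2/9$ to this integral. For fixed
$\delta>0$, such points cannot approach $0$. This proves the first
assertion.

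Since $\partial\Omega$ is a Lipschitz graph near $0$, there is a
$\theta>0$ with the following property: if $r$ is small, $y\in\gamma$
and $r\le|y|\le2r$, then $B_{2\theta r}(y)$ meets $\partial\Omega$
only in $\gamma$. Let $f=|\omega|\chi_\Omega$. By Kato's inequality,
$\Delta f+\lambda f$ is a nonnegative measure in that disk. Its
restriction to $\gamma$ is at least
$|\partial_\nu\omega|\,ds=c|\eta|\,ds$, as one sees near each point
where $\partial_\nu\omega\neq0$. Testing with a cutoff function at
scale $\theta r$ gives
$$
 c\int_{\gamma\cap B_{\theta r}(y)}|\eta|\,ds\le C\|\omega\|_\infty .
$$
A number of such disks independent of $r$ covers the set of
integration in (\ref{etaL1}).
\end{proof}

We can now complete the argument.

\begin{theorem}\label{main}
Let $D\subset\R^2$ be bounded, open and convex, and let $0<m<|D|$.
Every simply connected optimal configuration for problem (\ref{P}) is
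convex.
\end{theorem}
\begin{proof}
Suppose not, and keep the notation of this section. Let
$\rho(x)=\dist(x,\{z_1,z_2\})$. For small $\varepsilon>0$, take a
smooth function $0\le\zeta\le1$ with
$$
 \zeta=0\textrm{ in }\{\rho\le\varepsilon^2\},\qquad
 \zeta=1\textrm{ in }\{\rho\ge\varepsilon\},\qquad
 |\nabla\zeta|\le\frac{C}{\rho\,|\log\varepsilon|} .
$$
Near $\partial\Omega\setminus\overline\gamma$, Caccioppoli's
inequality for $(|\phi|-\delta)^+$, with $\delta\searrow0$, shows that
$\phi$ is locally $H^1$ up to the boundary. Thus
$\zeta\phi\in H^1(\Omega)$, and its trace is smooth and compactly
supported in $\gamma$. Hence
$\zeta\phi\in C_c^\infty(D)|_\Omega+H_0^1(\Omega)$.

We test the equation for $\phi$ with $\zeta^2\phi$ and use
(\ref{defect}). Since $\phi\,ds=-c\,dx_2$ on $\gamma$, an integration
by parts along $\gamma$ gives
\begin{align*}
 Q(\zeta\phi)&=\int_\Omega\phi^2|\nabla\zeta|^2dx
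 -c^2\int_\gamma\zeta^2\eta\,dx_2\\
 &=\int_\Omega\phi^2|\nabla\zeta|^2dx
 +c^2\int_\gamma x_2\,\eta\,d(\zeta^2)
 +c^2\int_\gamma\zeta^2x_2\,\partial_\tau\eta\,ds .
\end{align*}
The first term on the last line is $O(1/|\log\varepsilon|)$. For the
second, we split $\{\varepsilon^2\le\rho\le\varepsilon\}$ into
$O(|\log\varepsilon|)$ dyadic annuli. By Lemma \ref{ends},
$$
 \left|\int_\gamma x_2\,\eta\,d(\zeta^2)\right|
 \le C\sup_{\gamma\cap\{\rho\le\varepsilon\}}\frac{|x_2|}{\rho}
 \longrightarrow0\quad\textrm{as }\varepsilon\to0 .
$$
As $x_2<0$ on $\gamma$, Proposition \ref{monotone} shows that the third
term stays below a fixed negative number. Therefore
\begin{equation}\label{negative}
 \limsup_{\varepsilon\to0}Q(\zeta\phi)<0 .
\end{equation}

By (\ref{meanzero}), $a_\varepsilon:=\int_\Gamma\zeta\phi\,ds\to0$. Fix
$\phi_0\in C_c^\infty(D)$ with $\int_\Gamma\phi_0\,ds=1$. For small
$\varepsilon$ we have $\zeta=1$ on the support of $\phi_0$, so
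$$
 Q(\zeta\phi-a_\varepsilon\phi_0)=Q(\zeta\phi)+O(|a_\varepsilon|).
$$
Since $\Gamma$ is not compact, Lemma \ref{second} shows that the left
hand side is nonnegative. This contradicts (\ref{negative}).
\end{proof}

\section{Absence of holes and convexity of all optimal configurations}
\label{S6}

In view of Theorem \ref{main}, it remains to exclude holes. We locate
them by means of the {\it heart} of the box, introduced in \cite{BMS}:
$$
 \heartsuit(D):=\left\{x\suchthat x\cdot e\le s_D(e)
 \textrm{ for all }|e|=1\right\}.
$$
This is a compact convex subset of $\overline D$. If $D$ is symmetric
about the line $\{x\cdot e=t\}$, then $s_D(\pm e)=\pm t$, so the heart
lies on that line. For $x$ in the interior of $\heartsuit(D)$, put
$$
 D_x:=\left\{x+\ell e\in D\suchthat |e|=1,\
 0\le\ell<2\big(s_D(e)-x\cdot e\big)\right\}.
$$
Let $m_*(D)$ be the supremum of $|D_x|$ over these points, with
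$m_*(D)=0$ if the heart has empty interior.

\begin{lemma}\label{holes}
If an optimal configuration is not simply connected, then $u$ vanishes
at an interior point of $\heartsuit(D)$, and
$$
 m<m_*(D),\qquad
 \mathrm{diam}\,\heartsuit(D)>\frac{\pi}{2\sqrt\lambda} .
$$
\end{lemma}
\begin{proof}
The set $\R^2\setminus\Omega$ has a bounded component. Its interior
$K$ is nonempty, by Theorem \ref{geometry}. Every ray issuing from a
point $x\in K$ meets $\Omega$.

If $u=u\circ\sigma_{t_0}$ in Lemma \ref{fold} for some $e$, then
$\Omega\cap(x+\R e)$ is an interval that misses $x$, which is
impossible. So $t_0=s_D(e)$ for every $e$. If $x\cdot e\ge s_D(e)$,
then $u$ vanishes on the ray from $x$ in the direction $e$, which is
again impossible. Thus $K\subset\heartsuit(D)$.

For $\ell\ge2(s_D(e)-x\cdot e)$, inequality (\ref{foldineq}) with
$t=x\cdot e+\ell/2$ gives $u(x+\ell e)\le u(x)=0$. Hence
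$\Omega\subset D_x$. As $D_x$ also contains a small disk around $x$,
which misses $\Omega$, we obtain $m<|D_x|$.

Finally, let $y$ be a maximum point of $u$. If $y\cdot e>s_D(e)$ for
some $e$, monotonicity makes $u$ constant on a segment ending at $y$.
By analyticity it is then constant on a whole chord of $\Omega$, which
is absurd. So $y\in\heartsuit(D)$. Proposition \ref{lip} gives
$|x-y|\ge\pi/(2\sqrt\lambda)$ for all $x\in K$, and the inequality is
strict because $K$ is open.
\end{proof}

Let $r_D$ be the inradius of $D$, and let $j_0=2.4048\ldots$ be the
first positive zero of the Bessel function $J_0$.

\begin{theorem}\label{final}
Let $D\subset\R^2$ be bounded, open and convex, and let $0<m<|D|$.
Assume one of the following:
\begin{enumerate}
\item[(a)] $D$ has an axis of symmetry;
\item[(b)] $m\ge m_*(D)$;
\item[(c)] $\mathrm{diam}\,\heartsuit(D)\le\dfrac{\pi}{2j_0}\,r_D$;
\item[(d)] $\partial D$ is $C^1$ and $m$ is close enough to $|D|$,
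depending on $D$.
\end{enumerate}
Then every optimal configuration for problem (\ref{P}) is convex and
has $C^1$ boundary.
\end{theorem}
\begin{proof}
By Theorems \ref{main} and \ref{geometry}, it is enough to show that
$\Omega$ is simply connected. Under (b) this follows from Lemma
\ref{holes}. Condition (a) implies $m_*(D)=0$, and hence (b).

Assume (c). If $m\le\pi r_D^2$, then $\Omega$ is a disk, by the
equality case of the Faber--Krahn inequality. Otherwise the inscribed
disk competes in (\ref{Pf}), so $\sqrt\lambda\le j_0/r_D$, and Lemma
\ref{holes} applies.

Under (d), Lemma \ref{caps} shows that $\heartsuit(D)$ is a compact
subset of $D$. As $m\nearrow|D|$, comparison with homothetic copies of
$D$ gives $\lambda\to\lambda_1(D)$. Hence any choice of minimizers
converges in $L^2$ to the positive first eigenfunction of $D$. The
bound $\|u\|_\infty\le C\sqrt\lambda$ for normalized eigenfunctions
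and Proposition \ref{lip} make the convergence uniform. So $u>0$ on
$\heartsuit(D)$ when $m$ is close to $|D|$, and Lemma \ref{holes}
applies once more.
\end{proof}

\end{document}
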